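\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{alem}{Lemma}
\renewcommand{\thealem}{\Alph{alem}}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\numberwithin{equation}{section}

\def\Sph{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\Ric{{\mathrm{Ric}}}
\def\WW{{\mathcal W}}
\def\dn{d^{\nabla}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Local Structure of Generalized Quasi--Einstein Manifolds]{The Local Structure of Generalized Quasi--Einstein Manifolds with Harmonic Weyl Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe the local structure of the solutions of $\Ric+\nabla^2f-\mu\,df\otimes df=\lambda g$ with harmonic Weyl tensor, for arbitrary functions $\lambda$ and $\mu\neq-1/(n-2)$ and with no assumption on the radial Weyl curvature. If $\mu$ is a function of $f$, the metric is a multiply warped product with at most two Einstein fibers or belongs to an explicit family, which contains complete metrics with arbitrarily many Ricci eigenvalues. Otherwise, on a dense open set, either the metric is a warped product over a surface or the level sets of $f$ are umbilic and Einstein. For constant $\mu$ we determine the values for which the two--fiber bound can fail: they are exactly $-1/5,-1/8,-1/11,\dots$
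\end{abstract}

\maketitle

\section{Introduction}

Many Einstein--like structures are special cases of a single equation. Following Catino~\cite{catino}, a Riemannian manifold $(M^n,g)$, $n\geq3$, is called a {\em generalized quasi--Einstein manifold} if
\begin{equation}\label{gqe}
\Ric+\nabla^2f-\mu\,df\otimes df=\lambda g
\end{equation}
for some smooth functions $f,\mu,\lambda$. The case $\mu=0$ is that of gradient Ricci almost solitons, and the case of constant $\mu$ and $\lambda$ is that of quasi--Einstein manifolds. Our results are local, so we do not require completeness.

The main theorem of~\cite{catino} states that, if the Weyl tensor $W$ is harmonic and $W(\nabla f,\cdot,\cdot,\cdot)=0$, then near the regular points of $f$ the metric is a warped product with $(n-1)$--dimensional Einstein fibers. The second hypothesis has since been removed for some constant values of $\mu$ (see Remark~\ref{earlier}). Here we remove it for an arbitrary function $\mu$.

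\medskip

We use the sign convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. We identify symmetric two--tensors with endomorphisms, and functions with multiples of the identity $I$. With the Schouten tensor $A=\frac1{n-2}\big(\Ric-\frac{\mathrm{scal}}{2(n-1)}g\big)$, we have
$$
R(X,Y)Z=W(X,Y)Z+A(Y,Z)X-A(X,Z)Y+\ip YZ AX-\ip XZ AY\,.
$$
A symmetric tensor $B$ is {\em Codazzi} if $\dn B(X,Y)=(\nabla_XB)Y-(\nabla_YB)X$ vanishes. The Weyl tensor is {\em harmonic} if $A$ is Codazzi; for $n\geq4$ this means that $W$ is divergence free. Curves and surfaces of constant curvature count as Einstein manifolds.

\medskip

In one of our families the Einstein fiber is replaced by the following object. Let $(\Sigma,h)$ carry a Codazzi tensor $B$ with $k\geq3$ distinct constant eigenvalues $b_1,\dots,b_k$. Let $V_j$ be the eigenbundles, $r_j$ their ranks and $\pi_j$ the orthogonal projections onto them. The partial Ricci tensors are $T_jX=\sum_aR^h(X,e_a)e_a$, where $e_a$ runs over an orthonormal basis of $V_j$. We call $(\Sigma,h,B)$ a {\em model} if
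\begin{equation}\label{model}
T_j=r_jL(b_j,B)-Q(b_j)\,\pi_j\,,\qquad j=1,\dots,k,
\end{equation}
for a polynomial $Q$ of degree at most two and a symmetric biaffine function $L(x,y)=c_0+c_1(x+y)+c_2xy$. By Lemma~\ref{cartan} in the Appendix, the models with $L=0$ are, locally, the products of $k$ Einstein manifolds with Einstein constants $-Q(b_j)$. For a model of dimension $n-1$ we set
$$
D(t)=Q(t)-L(t,t)\,,\qquad \eta(t)=\sum_j\frac{r_j}{t-b_j}\,,\qquad E=D\eta-\tfrac{n-1}2D'\,.
$$

\begin{teo}\label{main}
Let $(M^n,g)$, $n\geq3$, be a generalized quasi--Einstein manifold with harmonic Weyl tensor, and let $x$ be a regular point of $f$ with $\mu(x)\neq-\frac1{n-2}$.
\begin{itemize}
\item[(a)] If $d\mu\wedge df=0$ near $x$, then one of the following holds around $x$.
\begin{itemize}
\item[(a1)] The metric is a multiply warped product over an interval with one or two Einstein fibers, and $f$ is a function on the interval.
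\item[(a2)] We have $n\geq5$ and, for a model $(\Sigma^{n-1},h,B)$ with $D\not\equiv0$,
\begin{equation}\label{metric}
g=e^{2w(t)}\Big(\frac{dt^2}{Q(t)}+h\big((t-B)\,\cdot\,,(t-B)\,\cdot\,\big)\Big)\,,\qquad f=f(t)\,,
\end{equation}
\begin{equation}\label{formulas}
w'=\frac{2D\eta'+D'\eta}{2E}\,,\qquad f'=(n-2)\Big(w'+\frac{Q'}{2Q}\Big)+\frac EQ\,,\qquad 1+(n-2)\mu=\frac E{Qf'}\,.
\end{equation}
\end{itemize}
Conversely, for every model with $D\not\equiv0$, these formulas define a solution of~\eqref{gqe} with harmonic Weyl tensor on $\{Q>0\}\times\Sigma$, away from finitely many values of $t$.
\item[(b)] If $d\mu\wedge df\neq0$ and $W(\nabla f,\cdot,\cdot,\cdot)\neq0$ at $x$, then around $x$ the metric is a warped product over a surface with $(n-2)$--dimensional Einstein fibers, and $f,\mu$ are functions on the surface.
\item[(c)] If $W(\nabla f,\cdot,\cdot,\cdot)=0$ near $x$, then around $x$ the level sets of $f$ are totally umbilic and Einstein, and $g=v^{-2}(\varphi^2df^2+h)$ for a fixed Einstein metric $h$ and positive functions $v,\varphi$. If $n\geq4$, the $h$--Hessians of $v$ and $\varphi$ on each level set are multiples of $h$. The metric is a warped product with $(n-1)$--dimensional Einstein fibers around $x$ if and only if $d\mu\wedge df=0$ near $x$.
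\end{itemize}
\end{teo}

The three cases cover an open dense subset of $\{df\neq0,\ \mu\neq-\frac1{n-2}\}$.

\begin{rem}
The new cases do occur (see Section~\ref{examples}). Case (a2) contains complete metrics with arbitrarily many Ricci eigenvalues, and also metrics which are not multiply warped products over the $f$--axis. Case (b) is not empty. We do not integrate the equations satisfied by the warping functions in (a1) and (b), and we do not classify the models with $L\neq0$.
\end{rem}

\begin{rem}
The value $\mu=-\frac1{n-2}$ has to be excluded, as in~\cite{cmmr}. For it,~\eqref{gqe} only says that $e^{-2f/(n-2)}g$ is Einstein, so every conformally flat metric is locally a solution. Part (c) shows that \cite[Theorem~1.1]{catino} also needs the hypothesis $d\mu\wedge df=0$, which holds in its applications to solitons and almost solitons. Example~\ref{tube} is complete and locally conformally flat, has $\mu<-\frac1{n-2}$, and is nowhere a warped product with $(n-1)$--dimensional Einstein fibers. A related phenomenon for Codazzi tensors with two eigenvalues was found by Merton~\cite{merton}.
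\end{rem}

When $\mu$ is constant we are in case (a), and~\eqref{formulas} allows us to decide when (a2) is possible.

\begin{teo}\label{const}
Let $(M^n,g)$, $n\geq3$, be a generalized quasi--Einstein manifold with harmonic Weyl tensor, where $\lambda$ is any function and $\mu\neq-\frac1{n-2}$ is a constant such that
$$
\mu\notin\Big\{-\frac1{3r-1}\ :\ r=2,3,4,\dots\Big\}\,.
$$
Then every regular point of $f$ has a neighborhood which is a multiply warped product over an interval with at most two Einstein fibers. In particular, the Ricci tensor has at most three distinct eigenvalues.
\end{teo}

\begin{rem}\label{sharp}
None of these values can be allowed. Let $r\geq2$, and let $g_1,\dots,g_4$ be $r$--dimensional Einstein metrics with Einstein constants $0,0,1,-1$. Then, for $s>0$,
$$
g=ds^2+\sinh s\cosh s\,\big(\cosh^2\!s\;g_1+\sinh^2\!s\;g_2+e^{2s}g_3+e^{-2s}g_4\big)\,,\qquad f=(3r-1)\log\sinh2s
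$$
solve~\eqref{gqe} with $\mu=-\frac1{3r-1}$ and $\lambda=-4$. The Weyl tensor is harmonic and there are at least four distinct Ricci eigenvalues (see Example~\ref{four}).
\end{rem}

\begin{rem}\label{earlier}
Gradient Ricci solitons with harmonic Weyl tensor were described locally by Kim~\cite{kim4,kim} and Li~\cite{li}. Shin~\cite{shin} treated four--dimensional $(m,\rho)$--quasi--Einstein manifolds. The results closest to ours are the two--fiber theorems of Borges, Hor\'acio and dos Santos \cite[Theorems~1.1 and~1.2]{bhs}, for $\mu=0$, and of Cao, Li and Siene \cite[Sections~2 and~3]{cls}, for constant $\lambda$ and constant $\mu\in(0,1)$. Theorem~\ref{const} contains both. Those papers also obtain global classifications, which we do not pursue. Hor\'acio~\cite{horacio} studies multiply warped products satisfying both Weyl conditions of~\cite{catino}. Without equation~\eqref{gqe}, harmonic curvature was known to allow any number of fibers~\cite{dp}.
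\end{rem}

In dimension four no restriction on $\mu$ is needed.

\begin{cor}\label{dim4}
Let $(M^4,g)$ be a generalized quasi--Einstein manifold with harmonic Weyl tensor. Around each point of an open dense subset of $\{df\neq0\}$, the metric is either conformally flat or a warped product over a surface with two--dimensional fibers of constant curvature.
\end{cor}

\section{Proof of Theorem~\ref{main}}

\subsection{The level sets of $f$}
Set $u=f/(n-2)$ and $\nu=(n-2)\mu$. Equation~\eqref{gqe} says that $A+\nabla^2u-\nu\,du\otimes du=\rho g$ for some function $\rho$. For a one--form $\theta$ and an endomorphism $T$, write $(\theta\wedge T)(X,Y)=\theta(X)TY-\theta(Y)TX$. Applying $\dn$ to the equation, we get
\begin{equation}\label{integr}
R(X,Y)\nabla u+\dn A(X,Y)=(d\rho\wedge I-\nu\,du\wedge\nabla^2u)(X,Y)+(d\nu\wedge du)(X,Y)\,\nabla u\,.
\end{equation}
Let $q=|\nabla u|$ and $N=\nabla u/q$, and let $SX=\nabla_XN$ be the shape operator of a level set $\Sigma$. For $X$ tangent to $\Sigma$,
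\begin{equation}\label{A}
\nabla_X\nabla u=qSX+(Xq)N\,,\qquad AX=(\rho-qS)X-(Xq)N\,,\qquad A(N,N)=\rho-Nq+\nu q^2\,.
\end{equation}

Now let $\dn A=0$, and let $X,Y$ be tangent to $\Sigma$. By~\eqref{integr}, $qR(X,Y)N=(d\rho\wedge I)(X,Y)$. Taking the trace gives $q\,\Ric(Y,N)=-(n-2)Y\rho$, so $Y\rho=q\,Yq$ by~\eqref{A}. The normal component of~\eqref{integr} on the pair $(X,N)$ then reads $X\big((1+\nu)q\big)=0$. Hence there are local functions $\sigma,c$ of one variable with
\begin{equation}\label{first}
\rho=\tfrac12q^2+\sigma(u)\,,\qquad(1+\nu)\,q=c(u)\,.
\end{equation}
It follows that $R(X,Y)N=(dq\wedge I)(X,Y)$. Thus $S-q$ is a Codazzi tensor on $\Sigma$ and, by~\eqref{A}, $W(X,Y)N=0$. The tangential component of~\eqref{integr} on $(X,N)$ is
\begin{equation}\label{jacobi}
\big(R(X,N)N\big)^{\top}=\big((c-q)S-Nq-\sigma'\big)X\,.
\end{equation}
Subtracting the Schouten part, we find that $\WW X=W(X,N)N$ is given on $T\Sigma$ by
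\begin{equation}\label{radial}
\WW=c\,(S-q)-\psi\,,\qquad\psi=\sigma'+2\sigma\,.
\end{equation}
The tensor $\WW$ is trace free and Codazzi on $\Sigma$, and it vanishes exactly where $W(\nabla f,\cdot,\cdot,\cdot)$ does.

From now on we work near $x$, where $c\neq0$. By~\eqref{first}, $d\mu\wedge df=0$ at a point if and only if the tangential gradient $\nabla^\top q$ vanishes there. Where it does not, we write
$$
\nabla_NN=\nabla^\top q/q=\chi e\,,\qquad|e|=1,\quad\chi>0\,.
$$

\subsection{Case (c)}
If $\WW=0$, then $S=\kappa I$ with $\kappa=q+\psi/c$. By the Gauss equation, the curvature tensor of $\Sigma$ is the sum of the trace free tensor $W|_\Sigma$ and the tensor of constant curvature $2(\rho-q\kappa)+\kappa^2=2\sigma+\psi^2/c^2$. So $\Sigma$ is Einstein. By umbilicity, the flow of $\nabla f/|\nabla f|^2$ maps the level sets conformally to each other, and therefore $g=v^{-2}(\varphi^2df^2+h)$, where $h$ is the metric of one of them.

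Let $n\geq4$. Since $h$ and $v^{-2}h$ are both Einstein, the trace free Hessian of $v$ vanishes. For the metric $\varphi^2df^2+h$, the tensor $W(\cdot,N)N$ is $-\frac{n-3}{(n-2)\varphi}$ times the trace free Hessian of $\varphi$, which therefore vanishes as well.

If $d\mu\wedge df=0$, then $q$ and $\kappa$ depend only on $f$, and $g$ is a warped product. At a point where $d\mu\wedge df\neq0$, formula~\eqref{A} shows that $A=\rho-q\kappa$ on $\{N,e\}^\perp$, that $A(e,e)=\rho-q\kappa$, and that $A(N,e)\neq0$. So $A$ has three distinct eigenvalues. A warped product with $(n-1)$--dimensional Einstein fibers has at most two. This proves (c).

\subsection{Case (a)}
Here $q$ is a function of $u$, so $g=ds^2+g_s$ and $u=u(s)$. The tensor $S$ is Codazzi on each level set, and $\tr S$ depends only on $s$ by~\eqref{radial}. By~\eqref{jacobi}, $\nabla_NS+S^2=-R(\cdot,N)N$ is affine in $S$ with coefficients depending on $s$. By the Gauss equation, the same is true of
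$$
\Ric(g_s)+S^2=-\WW+(n-3)(\rho-qS)+\tr(\rho-qS)+(\tr S)S\,.
$$
We apply Lemma~\ref{family} of the Appendix with $\varepsilon=1$. If $S$ has at most two eigenvalues we obtain (a1). Otherwise $g$ has the form~\eqref{metric} for some model and some function $w$.

It remains to see when a pair $(g,f)$ of the form~\eqref{metric}, with $f'\neq0$, solves~\eqref{gqe} and has harmonic Weyl tensor. Let $\hat g=e^{-2w}g$, $y=(t-B)^{-1}$ and $\ell(t)=L(t,t)$. For $\hat g$ the slices have unit normal $\hat N=\sqrt Q\,\partial_t$ and shape operator $\sqrt Q\,y$. The latter is Codazzi on each slice, and $\hat R(\cdot,\hat N)\hat N=-\frac12Q'y$. By~\eqref{ricslice} and~\eqref{model}, the Ricci tensor of a slice is
$$
y\sum_j\frac{r_jL(b_j,B)}{t-b_j}-Q(B)y^2=-Qy^2+\big(\ell\eta-\tfrac{n-1}2\ell'+Q'\big)y+\hat\lambda\,,\qquad\hat\lambda=\tfrac12\big((n-1)\ell''-\ell'\eta-Q''\big)\,.
$$
Hence $\Ric_{\hat g}$ has no mixed components, its normal component is $-\frac12Q'\eta$, and
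\begin{equation}\label{richat}
\Ric_{\hat g}|_{T\Sigma}=\hat\lambda-\big(E+\tfrac{n-2}2Q'\big)y\,.
\end{equation}

As in~\cite{catino}, we consider the metric $e^{-2u}g=e^{-2\hat u}\hat g$, where $\hat u=u-w$. Computing its Schouten tensor from $g$ and from $\hat g$, we see that~\eqref{gqe} holds for some $\lambda$ if and only if
$$
\hat A+\hat\nabla^2\hat u+d\hat u\otimes d\hat u-(1+\nu)\,du\otimes du
$$
is a multiple of $\hat g$. On $T\Sigma$ we have $\hat\nabla^2\hat u=Q\hat u'y$, and $y$ is not a multiple of $I$. So the tangential and the normal components of this condition give, in turn,
\begin{equation}\label{two}
(n-2)Q\hat u'=E+\tfrac{n-2}2Q'\,,\qquad(n-2)(1+\nu)Qu'^2=D\eta'+\tfrac12D'\eta+E\hat u'\,.
\end{equation}

Suppose that~\eqref{two} holds. Then $q,\nu,\rho$ depend only on $t$ and $S$ is Codazzi, so~\eqref{integr} gives
\begin{equation}\label{cotton}
\dn A(X,Y)=0\,,\qquad\dn A(X,N)=-q\big(R(X,N)N-\nu qSX\big)-(N\rho)X
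\end{equation}
for $X,Y$ tangent to $\Sigma$. Since $\dn A$ is trace free, it vanishes if and only if $R(\cdot,N)N-\nu qS$, or equivalently $\WW-(1+\nu)qS$, is a multiple of $I$. Modulo multiples of $I$ we have $qS\equiv e^{-2w}Qu'y$ and, by~\eqref{richat}, $\WW\equiv e^{-2w}Ey/(n-2)$. Thus the Weyl tensor is harmonic if and only if
\begin{equation}\label{three}
(n-2)(1+\nu)Qu'=E\,.
\end{equation}
For $\nu\neq-1$ this forces $E\neq0$, hence $D\not\equiv0$, and then~\eqref{two} and~\eqref{three} together are equivalent to~\eqref{formulas}.

If $r_j=1$, then $T_j$ vanishes on $V_j$, so $D(b_j)=0$ by~\eqref{model}. As $D$ has at most two roots, $n\geq5$.

For the converse it only remains to note that the rational functions $E$ and $f'$ do not vanish identically. The first has a pole at each $b_j$ with $D(b_j)\neq0$. For the second, see the end of Section~\ref{secconst}.

\subsection{Case (b)}
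Here $n\geq4$. Let $P=\mathrm{span}(N,e)$ and $F=P^\perp$. The distribution $F=\ker du\cap\ker dq$ is integrable. Since $A$ is Codazzi, $W$ satisfies the second Bianchi identity.

\medskip
\noindent{\em Step 1: the Weyl tensor along $P$.}
Let $\omega_0=\ip{\WW e}e$, extend $\WW$ by $\WW N=\omega_0N$, and put
$$
U=\WW-\omega_0\,,\qquad\Gamma(X,Y)Z=W(X,Y)Z+\ip XZ\WW Y-\ip YZ\WW X\,.
$$
We know that $\Gamma(\cdot,\cdot)N=0$. Let $V$ be any vector field with $\Gamma(\cdot,\cdot)V=0$ and $UV=0$. The symmetries of $W$ give the first identity below, and applying $\dn$ to $W(\cdot,\cdot)V=-V^\flat\wedge\WW$ gives the second:
\begin{equation}\label{gamma}
\Gamma(V,X)Z=\ip{UX}ZV\,,\qquad\sum_{\rm cyc}\Gamma(X,Y)\nabla_ZV=\sum_{\rm cyc}\ip VX\,\dn\WW(Y,Z)\,.
\end{equation}
The sums are cyclic in $X,Y,Z$.

Take $V=Z=N$ and $X,Y$ tangent to $\Sigma$. Since $\WW$ is Codazzi on $\Sigma$, the tangential part of the second identity is $\chi\,\Gamma(X,Y)e=0$. Pairing with $e$ gives $Ue=0$, and then $\Gamma(N,X)e=0$ by the first identity. Hence~\eqref{gamma} holds for every section $V$ of $P$. Moreover $\WW$ and $S$ preserve $F$, $\tr_F\WW=-\omega_0$, and $Se=\kappa e$ for a function $\kappa$. On $T\Sigma$ we have $U=c(S-\kappa)$.

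Let $V,V'$ be an orthonormal frame of $P$, let $X,Y\in F$, and let $\zeta$ be the $F$--component of $\nabla_{V'}V$. The $F$--component of~\eqref{gamma} on $(X,Y,V')$ is $\Gamma(X,Y)\zeta=0$. Its trace over $X\in F$ is
$$
0=-2\ip{\WW Y}\zeta+\ip{\WW Y}\zeta+\omega_0\ip Y\zeta=-\ip{UY}\zeta\,.
$$
We use this for the frames $(e,N)$ and $(e\pm N)/\sqrt2$. Since $\nabla_NN$ and $\nabla_eN$ lie in $P$, we obtain
\begin{equation}\label{geod}
U\nabla_VV'=0\qquad\text{for all sections $V,V'$ of $P$.}
\end{equation}
Evaluating~\eqref{gamma} on $(V,V',X)$ now gives $\dn\WW(V,X)=0$ for all $V\in P$ and $X\in F$. Let $C_VX$ be the $F$--component of $\nabla_XV$, so that $C_N=S|_F$. We have $(\nabla_X\WW)V=(X\omega_0)V-UC_VX$, while $(\nabla_V\WW)X\in F$ by~\eqref{geod}. Therefore
\begin{equation}\label{evol}
X\omega_0=X\kappa=0\quad(X\in F)\,,\qquad\nabla_V\WW=-UC_V\quad\text{on }F\,.
\end{equation}

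For $X\in F$ we have $R(X,N)N=\nabla_X(\chi e)-(\nabla_NS)X-S^2X$. We compare this with~\eqref{jacobi}, computing $\nabla_NS$ from~\eqref{radial} and~\eqref{evol}. With $p=\kappa-q$, the components along $e$ and along $F$ are
\begin{equation}\label{Ce}
X\chi=0\,,\qquad\chi C_e=\Big(c+p-\frac{qc'}c\Big)S+\frac{c'q^2+\psi'q-c\sigma'}c\quad\text{on }F\,.
\end{equation}

\medskip
\noindent{\em Step 2: the conclusion when $S|_F=\xi I$.}
In this case $\WW|_F=-\omega_0/(n-2)$, and $\omega_0\neq0$ because $\WW\neq0$. So $U$ is invertible on $F$, and $P$ is totally geodesic by~\eqref{geod}. By~\eqref{evol}, $C_V=V(\log v)\,I$, where $v=|\omega_0|^{-1/(n-1)}$ is constant along $F$. In coordinates adapted to the two foliations this says that $g=g_P+v^2g_F$. The functions $u$, $q$, $\rho$, $\nu$ and $\xi$ are constant along $F$. By the Gauss equation the leaves of $F$ have Ricci tensor $-2\WW+(n-3)(2\rho-2q\xi+|\nabla\log v|^2)$, so they are Einstein.

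It is thus enough to show that $S|_F$ is a multiple of the identity. In the remaining steps we assume that it is not, on some open set which we shrink freely, and we derive a contradiction.

\medskip
\noindent{\em Step 3: reduction to ordinary differential equations.}
Let $V$ be $N$ or $e$. By~\eqref{evol} and~\eqref{Ce}, $\nabla_V\WW$ and $C_V$ are polynomials in $\WW$ on $F$. So along an integral curve of $V$ there is an orthonormal frame $e_a$ of $F$, parallel for the connection induced on $F$, with $\WW e_a=\omega_ae_a$ and $C_Ve_a=\gamma_ae_a$. Let $W_{ab}=\ip{W(e_a,e_b)e_b}{e_a}$. Since $\Gamma(\cdot,\cdot)P=0$, the second Bianchi identity on $(V,e_a,e_b)$ reads
\begin{equation}\label{bianchi}
V(W_{ab})=-(\gamma_a+\gamma_b)W_{ab}+\gamma_a\omega_b+\gamma_b\omega_a\,,\qquad a\neq b\,.
\end{equation}
We sum over $b\neq a$, using $\sum_bW_{ab}=-2\omega_a$, $\sum_b\omega_b=-\omega_0$ and $V\omega_a=-(\omega_a-\omega_0)\gamma_a$. The result is
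\begin{equation}\label{traced}
\sum_b(\gamma_b-\gamma_a)W_{ab}=\sum_b(\gamma_b\omega_a-\gamma_a\omega_b)\qquad\text{for all }a\,.
\end{equation}
This linear condition on $(\gamma_a)$ is satisfied by the eigenvalues of $S|_F$ and of $C_e$. It is not satisfied by those of $I$, because the $\omega_a$ are not all equal. Hence the last term of~\eqref{Ce} vanishes. As $du$ and $dq$ are independent, $c$ and $\sigma$ are constant, and
$$
C_e=\alpha S|_F\,,\qquad\alpha\chi=c+p\,.
$$

Suppose that $\alpha=0$ on an open set. Then $p$ and $\omega_0$ are constant and $\nabla_eU=0$ on $F$. The trace of~\eqref{evol} for $V=N$ gives $c\kappa\tr U=-|U|^2\neq0$. So $e(\kappa)=0$ and $e(q)=0$, which is false. We may therefore assume $\alpha\neq0$.

We now fix a level set $\Sigma$. By~\eqref{evol} and~\eqref{Ce}, on $\Sigma$ the functions $\chi,\kappa,\alpha$ depend only on $q$. So the leaves of $F$ are parallel hypersurfaces of $\Sigma$, with unit normal $e$ and shape operator $\alpha S|_F$. They satisfy the hypotheses of Lemma~\ref{family}. Indeed, $R^\Sigma(X,Y)e=0$ for $X,Y\in F$; the trace of $S|_F$ is given by~\eqref{radial}; the Riccati equation is~\eqref{evol}; and by the Gauss equation the Ricci tensor of a leaf is a quadratic polynomial in $S|_F$ with coefficients depending on $q$.

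Hence the distinct eigenvalues $\xi_1,\dots,\xi_k$ of $S|_F$, where $k\geq2$, depend only on $q$ and have constant multiplicities $r_i$. Let a dot denote the derivative along $\alpha^{-1}e$, and let $\tau=1/(\alpha q)$. Then $\dot q\neq0$ and
\begin{equation}\label{ode}
\dot\xi_i=\dot q-(\xi_i-\kappa)\xi_i\,,\qquad p+\sum_ir_i(\xi_i-q)=\text{const}\,,\qquad\alpha^2\dot q=q(c+p)\,,\qquad\dot\tau=\kappa\tau\,.
\end{equation}
The first three equations restate~\eqref{evol}, $\tr_{T\Sigma}\WW=0$ and $\alpha\chi=c+p$. For the last one, consider the sectional curvature of $\Sigma$ on a plane spanned by $e$ and a $\xi_i$--eigenvector. Up to terms independent of $i$, it equals $(c+p)\xi_i$ by the Gauss equation. It also equals $-e(\alpha\xi_i)-\alpha^2\xi_i^2=-(\alpha\dot\alpha+\alpha^2\kappa)\xi_i-\alpha^2\dot q$. Since $k\geq2$, we get $\alpha\dot\alpha+\alpha^2\kappa=-(c+p)$, which is $\dot\tau=\kappa\tau$.

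For $i\neq j$, let $e_a$ and $e_b$ run over orthonormal bases of the $i$--th and $j$--th eigenspaces. Let $K_{ij}$ be the mean of the sectional curvatures of the leaf on $e_a\wedge e_b$, and let $\Omega_{ij}$ be the mean of $W_{ab}+cq+2\sigma$. The Gauss equation,~\eqref{bianchi} and~\eqref{traced} give
\begin{gather}
K_{ij}=\Omega_{ij}+(\xi_i-q)(\xi_j-q)-cq+\alpha^2\xi_i\xi_j\,,\label{K}\\
\dot\Omega_{ij}+(\xi_i+\xi_j)\Omega_{ij}=c\,(2\xi_i\xi_j+\dot q)\,,\qquad\sum_{j\neq i}r_j\Omega_{ij}(\xi_j-\xi_i)=0\,.\label{Om}
\end{gather}

\medskip
\noindent{\em Step 4: $p$ is constant on $\Sigma$.}
Let $\bar\xi=\frac1{n-2}\sum r_i\xi_i$, $y_i=\xi_i-\bar\xi$ and $m_2=\frac1{n-2}\sum r_iy_i^2>0$. We also prove that
\begin{equation}\label{Omform}
\Omega_{ij}=c\,\bar\xi\,(1+y_iy_j/m_2)\,.
\end{equation}

Let $k\geq3$. By Lemma~\ref{family} and~\eqref{K}, $\Omega_{ij}=a_0+a_1(y_i+y_j)+a_2y_iy_j$, and such a representation is unique. The second equation in~\eqref{Om} says that the polynomial $(a_1+a_2y)m_2-(a_0+a_1y)y$ vanishes at every $y_i$. Thus $a_1=0$ and $a_0=a_2m_2$. From~\eqref{ode} we get $\dot y_i+\xi_iy_i=(\kappa-\bar\xi)y_i+m_2$. In the first equation of~\eqref{Om}, the coefficients of $y_i+y_j$ and of $1$ then give
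$$
a_0=c\bar\xi\,,\qquad\dot a_0+2a_0\bar\xi=c\,(2\bar\xi^2+\dot q)\,.
$$
This proves~\eqref{Omform} and shows that $\bar\xi-q$ is constant. By~\eqref{ode}, so is $p$.

Let $k=2$. Then $\Omega_{12}=0$ by~\eqref{Om}, which is~\eqref{Omform} because $y_1y_2=-m_2$. Also $K_{12}=0$ by Lemma~\ref{cartan}. So~\eqref{ode}--\eqref{Om} give
\begin{equation}\label{k2}
\dot q=-2\xi_1\xi_2\,,\qquad2(\xi_1-q)(\xi_2-q)=q\,(3c+p)\,.
\end{equation}
The function $z=\xi_2/(\xi_2-\xi_1)$ satisfies $2(\xi_2-\xi_1)\dot z=\dot q\neq0$, so we can use it as a variable. Using also $(\xi_2-\xi_1)\dot{}=(\xi_2-\xi_1)(\kappa-\xi_1-\xi_2)$, we find
$$
2\xi_1=(z-1)q_z\,,\qquad2\xi_2=zq_z\,,\qquad2p=z(1-z)q_{zz}+(2z-1)q_z-2q\,.
$$
The second equation of~\eqref{ode} becomes
$$
z(1-z)q_{zz}+(nz-r_1-1)q_z-2(n-1)q=\text{const}\,.
$$
Differentiating twice gives $z(1-z)q_{zzzz}+\big((n-4)z-r_1+1\big)q_{zzz}=0$. So $q_{zzz}$ is a constant multiple of $z^{r_1-1}(1-z)^{r_2-1}$, and $q$ is a polynomial in $z$ of some degree $d\geq1$. The coefficient of $z^{2d}$ in the second equation of~\eqref{k2} gives $(d-2)(2d-3)=0$. Hence $d=2$ and $2p_z=z(1-z)q_{zzz}=0$.

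\medskip
\noindent{\em Step 5: the contradiction.}
Let $\delta_i=\xi_i-\kappa$. Since $p$ is constant, $\dot\delta_i=-\delta_i\xi_i$ and $\Lambda=\sum r_i\delta_i$ is constant. Differentiating $\Lambda$ gives $\Lambda\kappa=-\sum r_i\delta_i^2\neq0$. Each $\delta_i$ vanishes identically or nowhere, and at most one of them vanishes.

Choose a variable $t$ with $\dot t=1/\tau$. If $\delta_i\neq0$, then $1/(\tau\delta_i)$ has derivative $1$ with respect to $t$, so $\tau\delta_i=1/(t-b_i)$ with distinct real constants $b_i$. Let $G=\sum r_i/(t-b_i)$ and $\Pi=\prod(t-b_i)$, both taken over the indices with $\delta_i\neq0$. Then
$$
\tau=G/\Lambda\,,\qquad q=\Lambda G'/G^2-p\,,\qquad q'=(c+p)(q\tau)^3\,,
$$
where $c+p\neq0$. These are identities between rational functions of $t$. At $b_i$ the function $q$ is regular, with value $-\Lambda/r_i-p$, while $\tau$ has a pole. The third identity forces $q(b_i)=0$. Hence $p\neq0$, all these $r_i$ are equal to $r=-\Lambda/p$, and
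$$
q=-p\,\Pi\,\Pi''/\Pi'^2\,,\qquad q\tau=\Pi''/\Pi'\,.
$$
In particular $\deg\Pi\geq2$. The roots of $\Pi$, $\Pi'$ and $\Pi''$ are real and simple. At a root of $\Pi''$, the function $q'$ would vanish to order at most one and $(q\tau)^3$ to order three. So $\deg\Pi=2$, and after a translation $\Pi=t^2-b^2$ with $b\neq0$. We obtain
$$
\alpha=t\,,\qquad c=-p(1+b^2)\,,\qquad\kappa=\frac{p(t^2+b^2)}{2t^2}\,,\qquad\delta_1=-\frac{p(t+b)}{2t}\,,\qquad\delta_2=-\frac{p(t-b)}{2t}\,.
$$
There may be a third eigenvalue with $\delta_3=0$; its multiplicity is $r_3=n-2-2r\geq0$.

Since $m_2=-\Lambda\bar\xi/(n-2)$, formula~\eqref{Omform} reads $\Omega_{ij}=c\big(\kappa+\delta_i+\delta_j-(n-2)\delta_i\delta_j/\Lambda\big)$. Substituting in~\eqref{K} gives
$$
K_{12}=-\delta_1\delta_2\Big(1+3b^2+(1+b^2)\frac{r_3}r\Big)\,,\qquad K_{13}=-b(t+b)\,\delta_1\delta_2\quad(\text{if }r_3>0)\,.
$$
Lemma~\ref{cartan}, applied to $S|_F$ on a leaf, now yields
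$$
0=\frac{rK_{12}}{\delta_1-\delta_2}+\frac{r_3K_{13}}{\delta_1}=\frac{t\,\delta_1\delta_2}{pb}\,(r+r_3)(1+3b^2)\neq0\,.
$$
This contradiction proves (b), and with it Theorem~\ref{main}. \qed

\begin{proof}[Proof of Corollary~\ref{dim4}]
In dimension four $W_{aijk}W_b{}^{ijk}=\frac14|W|^2g_{ab}$. So at a regular point of $f$, $\WW=0$ implies $W=0$. This settles case (c) and case (a1) with one fiber. It also settles the interior of $\{\mu=-\frac12\}$, where $c=0$ and hence $\WW=0$ by~\eqref{radial}. Case (a2) does not occur. In case (b), and in case (a1) with two fibers, we have a warped product of the stated kind.
\end{proof}

\section{Proof of Theorem~\ref{const}}\label{secconst}

We have to exclude case (a2). If $\mu$ is constant, then~\eqref{formulas} gives
\begin{equation}\label{beta}
\frac{2D\eta'+D'\eta}{2E}+\frac{Q'}{2Q}=\beta\,\frac EQ\,,
\end{equation}
where $\beta=-\mu/(1+(n-2)\mu)$, that is, $\mu=-\beta/(1+(n-2)\beta)$.

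\begin{lem}\label{rational}
Suppose that a model of dimension $n-1$ with $Q\not\equiv0$ and $D\not\equiv0$ satisfies~\eqref{beta} for some $\beta\in\RR$. Then, up to relabeling, one of the following holds:
\begin{itemize}
\item[(i)] $k=4$, $r_1=\dots=r_4=r\geq2$ and $\beta=-1/r$;
\item[(ii)] $k=3$, $r_1=r_2$ and $\beta=1/(r_1+2r_3)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $m=n-1$ and let $D(x,y)$ be the symmetric biaffine function with $D(t,t)=D(t)$. Put
$$
z_j=\frac{D(t,b_j)}{t-b_j}=\frac D{t-b_j}-\frac{D'}2\,,\qquad Z=\sum_jr_jz_j^2\,.
$$
Then $E=\sum r_jz_j$, and~\eqref{beta} becomes
\begin{equation}\label{EZ}
\tfrac12(DQ'-QD')\,E-QZ=\beta DE^2\,.
\end{equation}
By Lemma~\ref{cartan} and~\eqref{model} we also have
\begin{equation}\label{cartanL}
\sum_{j\neq i}r_j\frac{L(b_i,b_j)}{b_i-b_j}=0\,,\qquad i=1,\dots,k\,.
\end{equation}
Regard $t$ and the $b_j$ as points of the projective line, and $Q,D,L$ as binary quadratic or bilinear forms. The functions $z_j$, the form $dt/Q$ and the identities~\eqref{EZ} and~\eqref{cartanL} are invariant under $SL(2,\RR)$. Below, roots and zeros are counted on the projective line.

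The poles of $E$ are the $b_j$ with $D(b_j)\neq0$. They are simple, with residues $r_jD(b_j)$. Let $k'\geq k-2$ be their number. We use four facts.
\begin{enumerate}
\item At a pole of $E$ we have $Q(b_j)=-\beta r_jD(b_j)$. This is the leading term of~\eqref{EZ}.
\item Let $t_0$ be a simple root of $D$, of multiplicity $r_0\geq0$ as an eigenvalue of $B$. At $t_0$ we have $E=-\frac12(m-2r_0)D'$ and $Z=\frac m4D'^2$, so~\eqref{EZ} gives $r_0Q(t_0)=0$.
\item At a real point $Z>0$, unless the point is a double root of $D$. So a real zero of $E$ is a root of $Q$ or a double root of $D$.
\item Between two cyclically consecutive poles with residues of the same sign, $E$ has a real zero. If all residues have the same sign, $E$ has $k'$ distinct real zeros.
\end{enumerate}

{\em Suppose that $L=0$.} Then $Q=D$ and $Z=-\beta E^2$, so every real zero of $E$ is a double root of $D$. If $D$ were semidefinite, we would have $k'\geq2$, contradicting (4). So $D$ has two simple real roots and $E$ has no real zero. By (4) the signs of the residues alternate cyclically. As $D$ changes sign twice, $k'=2$. By (1), both poles have $r_j=r=-1/\beta$, and $r\geq2$ because $D(b_j)\neq0$. By (2), $(m-2r_0)^2=mr$ at both roots of $D$. The two numbers $m-2r_0$ add up to $4r$, so both are equal to $2r$. Thus $m=4r$ and $r_0=r$, which is (i).

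{\em Suppose that $L\neq0$.} We first show that $L(t,t)$ has no real root, adapting an argument of Cartan~\cite{cartan}. If there is one, move it to $\infty$, so that $L=c_0+c_1(x+y)$. A quotient in~\eqref{cartanL} involving the point $\infty$ equals $c_1$ if $b_i=\infty$ and $-c_1$ if $b_j=\infty$. If $c_1=0$, then~\eqref{cartanL} fails for the largest finite $b_i$. If $c_1\neq0$, then no $b_i$ is $\infty$. After a translation $c_0=0$, and~\eqref{cartanL} fails for a $b_i$ of largest absolute value, since $k\geq3$.

Hence $Q$ and $D$ have no common real root. By (2), no $b_j$ is a simple root of $D$.

Assume that $D$ is indefinite. Then $k'=k\geq3$, and $\beta\neq0$ by (1). The form $-\beta E\,dt/Q$ has residue $1$ at each $b_j$. By~\eqref{EZ}, at a simple complex root of $Q$ its residue is $0$ or $-\frac12$. The residue theorem shows that $Q$ must have a double root. Then by (1) all residues of $E$ have the same sign, and (3) contradicts (4). If $D$ is definite, then $k'\geq3$ and again (3) contradicts (4).

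So $D$ has a double root. We move it to $\infty$, which makes $D$ a nonzero constant $d$. Then $Z=-dE'$, and~\eqref{EZ} reads
$$
QE'+\tfrac12Q'E=\beta E^2\,.
$$
The function $E$ has $k'-1\geq1$ finite zeros, all simple, and this equation shows that each of them is a double root of $Q$. Hence $k'=2$, $k=3$ and $b_3=\infty$. After a translation,
$$
Q=at^2\,,\qquad E=\frac{d\,(r_1+r_2)\,t}{(t-b_1)(t-b_2)}\,.
$$
The equation becomes $(1/(tE))'=-\beta/(at^3)$, which forces $b_2=-b_1$. Then $r_1=r_2$, because $E(0)=0$. Finally $L=axy-d$, so~\eqref{cartanL} for $i=1$ gives $-r_1d=ab_1^2(r_1+2r_3)$, while (1) gives $ab_1^2=-\beta r_1d$. This is (ii).
\end{proof}

In case (i) we have $n=4r+1$ and $\mu=-1/(3r-1)$. In case (ii) we have $n=2r_1+r_3+1$ and $\mu=-1/(3(r_1+r_3)-1)$. Both values are excluded, so (a1) holds at every regular point of $f$. The bound on the number of Ricci eigenvalues extends by continuity to the closure of the regular set, and outside this closure $g$ is Einstein. This proves Theorem~\ref{const}. \qed

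\medskip

The lemma also shows that $\beta\neq-\frac1{n-2}$. This says that the function $f'$ in~\eqref{formulas} never vanishes identically, as was claimed in the proof of Theorem~\ref{main}(a).

\section{Examples}\label{examples}

\begin{ex}\label{four}
We verify Remark~\ref{sharp}. Let $C=\coth2s$. The warping functions $h_i$ have logarithmic derivatives $\xi_i=C+x_i$, where $x_i=\tanh s,\coth s,1,-1$. We have $x_i'=1-x_i^2$, $\sum\xi_i=6C$, $\sum\xi_i^2=12C^2$ and $f'=2(3r-1)C$. If $\epsilon_i$ is the Einstein constant of $g_i$, the left hand side of~\eqref{gqe} equals $\epsilon_i/h_i^2-\xi_i'-2C\xi_i=-4$ on the $i$--th fiber, and $-12r+4(3r-1)=-4$ on $\partial_s$. Since $\xi_i'+\xi_i^2+\mu f'\xi_i=3-3C^2$ does not depend on $i$, the Weyl tensor is harmonic by~\eqref{cotton}. The four Ricci eigenvalues $-4-f'\xi_i$ are distinct.
\end{ex}

\begin{ex}
Let $k\geq3$ and $0=b_k<b_1<\dots<b_{k-1}$. Let $\Sigma$ be the product of closed surfaces of curvature $-b_j^2$, for $j<k$, and a circle. This is a model with $L=0$, $Q=t^2$ and $n=2k$. For $0<t<b_1$ put $x_j=b_j/(b_j-t)$ and $\zeta=2\sum_{j<k}x_j$. Then~\eqref{formulas} gives
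$$
e^w=\zeta\,,\qquad t\zeta f'=2(n-2)\sum_{j<k}x_j^2-\zeta^2>0\,,
$$
by the Cauchy--Schwarz inequality. So $f,\mu,\lambda$ are smooth on $(0,b_1)\times\Sigma$. The metric is complete, because $\int\zeta\,dt/t$ diverges at both ends. By~\eqref{A}, it has at least $k$ distinct Ricci eigenvalues at every point.
\end{ex}

\begin{ex}
Let $l\geq2$. Let $\Sigma^{2l+1}$ be the set of matrices $xx^T-yy^T$, with $x,y\in\RR^{l+2}$ orthonormal, with the metric induced by $\frac12\tr(XY)$. Write $a\cdot b=ab^T+ba^T$. The tangent space is the sum of $V_1=\{a\cdot x\}$, $V_2=\{a\cdot y\}$, where $a\perp x,y$, and $V_3=\RR\,x\cdot y$. The differential $B$ of the map $X\mapsto X^2$ acts on them as $1,-1,0$, and it is Codazzi because it is a differential.

The second fundamental form vanishes on $V_i\times V_j$ for $i\neq j$. On the unit vectors $a\cdot x$, $a\cdot y$, $x\cdot y$ it takes the values $2(aa^T-xx^T)$, $2(yy^T-aa^T)$, $yy^T-xx^T$. By the Gauss equation, $T_1,T_2,T_3$ act on $(V_1,V_2,V_3)$ as $(l-1,-2,l)$, $(-2,l-1,l)$, $(1,1,0)$. So $\Sigma$ is a model, with
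$$
L(s,t)=1+(1+2/l)\,st\,,\qquad Q=1+(l+2)t^2\,,\qquad D=(l+1-2/l)\,t^2\not\equiv0\,.
$$
Since $L\neq0$, the shape operator of the level sets in~\eqref{metric} is not parallel. Hence $g$ is not a multiply warped product over the $f$--axis.
\end{ex}

\begin{ex}
For case (b), let $n\geq4$ and take $g=ds^2+a(s)^2dy^2+v(s)^2g_{\RR^{n-2}}$ and $df=\Phi(s)\,ds+dy$. Put $\xi_0=a'/a$, $\xi=v'/v$, $X=\xi_0-\xi$, $Y=\Phi-(n-2)\xi$ and $\mu=-\xi_0/\Phi$. Consider the system
$$
X'=-\xi_0X-v^{1-n}\,,\qquad Y'=-(n-2)\xi X-\mu a^{-2}\,,\qquad v^{1-n}+XY=\mu a^{-2}\,.
$$
The first equation says that the surface $v^{-2}(ds^2+a^2dy^2)$ has curvature $v^{3-n}$. The Weyl tensor of the product $v^{-2}g$ is then $v^{3-n}$ times a parallel tensor. So $g$ has harmonic Weyl tensor, by the conformal transformation law for the divergence of $W$, and $W(\nabla f,\cdot,\cdot,\cdot)\neq0$. Given the first equation, the other two are equivalent to~\eqref{gqe}.

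Near the values $a=v=Y=1$, $X=-\frac12$, $\xi=0$, the third equation can be solved for $\xi$. This leaves a regular system of ordinary differential equations for $(a,v,X,Y)$. The solution with these initial values has $\xi'(0)=6/n$ and $\mu'(0)=-\frac32$, so $d\mu\wedge df\neq0$.
\end{ex}

\begin{ex}\label{tube}
Let $\varphi=2+x_1$ on the unit sphere $\Sph^{n-1}\subset\RR^n$, and let $\gamma=\varphi^2dt^2+g_{\Sph^{n-1}}$ on $\RR\times\Sph^{n-1}$. This is the classical metric of a tube around a circle. It is locally conformally flat, because $\varphi^{-2}g_{\Sph^{n-1}}$ has constant curvature, and its Schouten tensor is $\frac12\gamma-2\varphi\,dt^2$. Hence
$$
g=e^{2\arctan t}\gamma\,,\qquad f=(n-2)\arctan t\,,\qquad1+(n-2)\mu=-2\varphi\,(1+t^2)^2
$$
define a complete, locally conformally flat solution of~\eqref{gqe}, and $f$ has no critical points. Since $d\mu\wedge df\neq0$ on a dense set, Theorem~\ref{main}(c) shows that no open subset is a warped product with $(n-1)$--dimensional Einstein fibers.
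\end{ex}

\section*{Appendix}

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The first lemma is the intrinsic form of Cartan's identity for isoparametric hypersurfaces~\cite{cartan}.

\begin{alem}\label{cartan}
Let $B$ be a Codazzi tensor with distinct constant eigenvalues $b_1,\dots,b_k$, of multiplicities $r_1,\dots,r_k$. For $i\neq j$, let $K_{ij}$ be the mean of the sectional curvatures $K(e_a,e_b)$ over orthonormal bases of the $i$--th and $j$--th eigenspaces. Then
$$
\sum_{j\neq i}\frac{r_jK_{ij}}{b_i-b_j}=0\qquad\text{for every }i\,.
$$
Moreover, $B$ is parallel if and only if all $K_{ij}$ vanish, and this is the case if $k\leq2$.
\end{alem}

\begin{proof}
Let $e_a$ be an orthonormal eigenbasis, with eigenvalues $\beta_a$. In a parallel frame along a geodesic, $B$ stays orthogonally conjugate to a fixed matrix. Differentiating once shows that the totally symmetric tensor $B_{abc}=\nabla_cB_{ab}$ vanishes unless $\beta_a,\beta_b,\beta_c$ are distinct. Differentiating twice gives $\nabla_b\nabla_bB_{aa}=2\sum_cB_{abc}^2/(\beta_c-\beta_a)$, where terms with $B_{abc}=0$ are omitted. The Codazzi equation and the Ricci identity give $(\beta_a-\beta_b)K(e_a,e_b)=\nabla_b\nabla_bB_{aa}-\nabla_a\nabla_aB_{bb}$. So, for $\beta_a\neq\beta_b$,
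$$
K(e_a,e_b)=2\sum_c\frac{B_{abc}^2}{(\beta_a-\beta_c)(\beta_b-\beta_c)}\,.
$$
After division by $\beta_a-\beta_b$, the summand is skew in $b$ and $c$, which proves the identity. The same formula gives $\sum_{a,b}(\beta_a-\beta_b)^2K(e_a,e_b)=-2|\nabla B|^2$, and the other claims follow.
\end{proof}

The first step in the next proof, the constancy of the eigenvalues on the slices, follows the soliton and quasi--Einstein cases~\cite{kim4,shin,li}.

\begin{alem}\label{family}
Let $ds^2+g_s$ be a metric on the product of an interval and a manifold $\Sigma$, and let $S$ be the shape operator of the slices. Assume that $S$ is Codazzi on each slice and that $\tr S$ depends only on $s$. Assume also that $\nabla_{\partial_s}S+S^2$ and $\Ric(g_s)+\varepsilon S^2$ are affine in $S$, where $\varepsilon$ and the coefficients are smooth functions of $s$. Then, around any point,
$$
g_s=e^{2w}h\big((t-B)\,\cdot\,,(t-B)\,\cdot\,\big)\,,
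$$
where $t=t(s)$ is a coordinate, $w=w(s)$, and $B$ is a Codazzi tensor of $(\Sigma,h)$ with $k$ distinct constant eigenvalues and the same eigenbundles as $S$.

If $k\leq2$, then $h$ is locally a product of Einstein metrics along the eigenbundles. If $k\geq3$, then $(\Sigma,h,B)$ is a model with $Q=\varepsilon e^{2w}(dt/ds)^2$. In that case, on each slice, the $K_{ij}$ are the values of a symmetric biaffine function at the pairs of distinct eigenvalues of $S$.
\end{alem}

\begin{proof}
The derivative $\nabla_{\partial_s}S$ equals the Lie derivative $\partial_sS$, so $\partial_sS+S^2+a(s)S+b(s)=0$. By induction on $j$, every $\tr S^j$ depends only on $s$, and hence so do the eigenvalues $\xi_i$. By uniqueness for this differential equation, the $\xi_i$ remain distinct and their eigenbundles $V_i$ do not depend on $s$.

Write $\xi_i=h_i'/h_i$, so that $h_i''+ah_i'+bh_i=0$. Locally, choose a positive solution $e^w$ of this linear equation which is not proportional to any $h_i$, and an independent solution $te^w$. Then $dt/ds\neq0$ and, after scaling, $h_i=(t-b_i)e^w$ with distinct constants $b_i$. Setting $B=b_i$ on $V_i$, we obtain the stated form of $g_s$, and $S=\frac{dw}{ds}+\frac{dt}{ds}(t-B)^{-1}$.

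If $\Phi$ is an invertible Codazzi tensor of a metric $\gamma$, then $\Phi^{-1}\circ\nabla\circ\Phi$ is torsion free and preserves $\gamma(\Phi\,\cdot,\Phi\,\cdot)$. So the latter metric has curvature $\Phi^{-1}R(X,Y)\Phi$, and $\Phi^{-1}$ is Codazzi for it. Taking $\gamma=e^{-2w}g_s$ and $\Phi=(t-B)^{-1}$, we see that $B$ is Codazzi for $h$. Taking $\gamma=h$ and $\Phi=t-B$, we get
\begin{equation}\label{ricslice}
\Ric(e^{-2w}g_s)=(t-B)^{-1}\sum_j\frac{T_j}{t-b_j}\,,\qquad K_{ij}(e^{-2w}g_s)=\frac{K_{ij}(h)}{(t-b_i)(t-b_j)}\,.
\end{equation}
The hypothesis on the Ricci tensor thus becomes
\begin{equation}\label{partial}
\sum_j\frac{T_j}{t-b_j}+Q(t)(t-B)^{-1}=a_0(t)+a_1(t)B
\end{equation}
for some functions $a_0,a_1$. The functions $1/(t-b_j)$ are linearly independent, so each $T_j$ is a linear combination of the $\pi_i$ with constant coefficients. If $k\leq2$, then $B$ is parallel by Lemma~\ref{cartan}, so $h$ splits locally and its factors are Einstein.

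Let $k\geq3$. We restrict~\eqref{partial} to three eigenbundles and take the second divided difference with respect to the three eigenvalues. This shows that $Q(t)$, divided by the product of the three corresponding factors $t-b_i$, is a linear combination of the $1/(t-b_j)$. So $Q$ is rational, is $O(t^2)$ at infinity, and can have poles only at the remaining $b_j$. As the triple is arbitrary, $Q$ is a polynomial of degree at most two.

Now $a_0$ and $a_1$ are rational too. The residue of~\eqref{partial} at $b_j$ gives $T_j+Q(b_j)\pi_j=r_jL_j(B)$ for an affine function $L_j$. For $i\neq j$ we have $L_j(b_i)=K_{ij}(h)=L_i(b_j)$. Let $L$ be the unique symmetric biaffine function with $L(b_i,b_j)=K_{ij}(h)$ for $1\leq i<j\leq3$. For $j\leq3$, the affine functions $L_j$ and $L(b_j,\cdot)$ agree at two points, so they coincide. For $j>3$ they then agree at $b_1,b_2,b_3$, so they coincide as well. This proves~\eqref{model}. The last claim follows from~\eqref{ricslice}, since $L(b_i,b_j)/((t-b_i)(t-b_j))$ is symmetric and biaffine in $1/(t-b_i)$ and $1/(t-b_j)$.
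\end{proof}

\begin{thebibliography}{99}

\bibitem{bhs} V.~Borges, M.~A.~R.~M.~Hor\'acio and J.~P.~dos Santos, \emph{Local structure of gradient almost Ricci solitons with harmonic Weyl tensor}, arXiv:2510.13057.

\bibitem{cls} H.-D.~Cao, F.~Li and J.~Siene, \emph{Quasi--Einstein manifolds with harmonic Weyl curvature}, arXiv:2511.22013.

\bibitem{cartan} \'E.~Cartan, \emph{Familles de surfaces isoparam\'etriques dans les espaces \`a courbure constante}, Ann. Mat. Pura Appl. \textbf{17} (1938), 177--191.

\bibitem{catino} G.~Catino, \emph{Generalized quasi--Einstein manifolds with harmonic Weyl tensor}, Math. Z. \textbf{271} (2012), 751--756; arXiv:1012.5405.

\bibitem{cmmr} G.~Catino, C.~Mantegazza, L.~Mazzieri and M.~Rimoldi, \emph{Locally conformally flat quasi--Einstein manifolds}, J. Reine Angew. Math. \textbf{675} (2013), 181--189.

\bibitem{dp} A.~Derdzi\'nski and P.~Piccione, \emph{Maximally--warped metrics with harmonic curvature}, Geometry of Submanifolds, Contemp. Math. \textbf{756}, Amer. Math. Soc., 2020.

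\bibitem{horacio} M.~A.~R.~M.~Hor\'acio, \emph{Multiply warped products with harmonic Weyl tensor and zero radial Weyl curvature}, arXiv:2609.09759.

\bibitem{kim4} J.~Kim, \emph{On a classification of 4-d gradient Ricci solitons with harmonic Weyl curvature}, J. Geom. Anal. \textbf{27} (2017), 986--1012.

\bibitem{kim} J.~Kim, \emph{Classification of gradient Ricci solitons with harmonic Weyl curvature}, arXiv:2307.12243.

\bibitem{li} F.~Li, \emph{Rigidity of complete gradient steady Ricci solitons with harmonic Weyl curvature}, arXiv:2101.12681.

\bibitem{merton} G.~Merton, \emph{Codazzi tensors with two eigenvalue functions}, arXiv:1111.7002.

\bibitem{shin} J.~Shin, \emph{On the classification of 4-dimensional $(m,\rho)$--quasi--Einstein manifolds with harmonic Weyl curvature}, arXiv:1606.01469.

\end{thebibliography}

\end{document}
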